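\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\br}{\bar\rho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{A Sharp Stability Criterion and Convergence to Equilibrium\\ for Gravity Driven Viscous Flows in a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the three-dimensional nonhomogeneous incompressible Navier--Stokes equations with gravity in an arbitrary bounded domain. We prove that a bounded measurable density profile $\br(x_3)\ge0$ is nonlinearly stable if and only if it is nonincreasing. The boundary may be irregular, the profile may have jumps and vacuum, and the viscosity may depend on the density. In the unstable case, every weak solution starting from a nondegenerate perturbation of size $\delta$ leaves a fixed $L^1$ neighborhood of the profile at time $(\Lambda^{-1}+o(1))\ln(1/\delta)$, where $\Lambda$ is the linear growth rate, and never returns. For a class of domains containing all convex domains and all simply connected $C^2$ domains, we also prove that the density of every weak solution, however large, converges weakly to a single hydrostatic state as $t\to\infty$.
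\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain, that is, a bounded connected open set. A viscous incompressible fluid of variable density that fills $\Omega$ and moves under gravity is described by
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\dv(2\mu(\rho)\D u)-g\rho e_3,\\[1mm]
\dv u=0,\qquad u|_{\partial\Omega}=0,\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{array}\right.
\end{equation}
Here $\rho$, $u$ and $p$ are the density, velocity and pressure, $\D u=(\nabla u+\nabla u^{\top})/2$, $g>0$ and $e_3=(0,0,1)$. The viscosity $\mu:[0,\infty)\to(0,\infty)$ is continuous. When it is constant, the viscous term is $\mu\Delta u$. We fix $M>0$, and all densities below take values in $[0,M]$.

A density $\br$ is \emph{hydrostatic} if $\br e_3$ is a gradient in $\Omega$, so that $(\br,0)$ is a steady state. Every function of $x_3$ is hydrostatic. Conversely, a hydrostatic density is locally a function of $x_3$, and globally so if the horizontal sections of $\Omega$ are connected. With $\varrho=\rho-\br$, the linearization at $(\br,0)$ is
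\begin{equation}\label{lin}
\varrho_t+\dv(\br u)=0,\qquad \br u_t+\nabla\pi=\dv(2\mu(\br)\D u)-g\varrho e_3,\qquad\dv u=0 .
\end{equation}
The Rayleigh--Taylor (RT) condition, that heavier fluid lies above lighter fluid somewhere, makes sense without any regularity:
\begin{equation}\label{RT}
\text{the inequality }\partial_3\br\le0\text{ fails in }\mathcal D'(\Omega).
\end{equation}

The linear theory goes back to Rayleigh \cite{Ray}, and Hwang and Guo \cite{HG} proved nonlinear instability for an inviscid fluid in a strip. For \eqref{NS} with constant viscosity, F.~Jiang and S.~Jiang \cite{JJ} considered a $C^2$ domain and a profile $\br\in C^2(\overline\Omega)$ with $\inf\br>0$. They proved nonlinear instability when $\inf\partial_3\br>0$, and nonlinear stability when $\partial_3\br$ is a negative constant. F.~Jiang \cite{J} then obtained the instability under \eqref{RT}, keeping the other hypotheses. Later work covers classical solutions \cite{JZ}, perturbations built from several normal modes in a slab \cite{Ng}, and general potentials in the plane \cite{LTW}. Sharp interfaces have been treated separately, as free boundary problems; see \cite{PS,WT,Wi,JJZ}. All these instability results concern strong solutions and smooth or piecewise smooth profiles.

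For plane strong solutions with constant viscosity and no vacuum, S.~Jiang and Q.~Wang \cite{JW} recently proved stability estimates for decreasing profiles. They also deduced a definite loss of potential energy from the known instability results, and showed that all weak limit points of $\rho(t)$ as $t\to\infty$ are hydrostatic. Whether there is only one limit point is a separate question, which also arises for the Boussinesq and Stokes--transport systems \cite{DWZZ,DGL}. The convergence results known to us require small smooth perturbations \cite{DGL,Park}, or additional assumptions on the solution for all time \cite{JW}.

In this paper we remove the regularity and positivity hypotheses from the instability theorem. This gives a necessary and sufficient condition for stability. We also prove that the weak limit is unique for arbitrary data.

We first fix the notation. Function spaces and integrals are taken over $\Omega$ unless indicated, and functions are extended by zero. The subscript $H$ marks horizontal components, as in $u_H=(u_1,u_2)$. Let $C_{c,\sigma}^\infty$ be the space of divergence-free test fields, and let $V$ be its closure in $H_0^1$. For every bounded $\Omega$, the embedding $V\subset L^6$ is continuous and $V\subset L^2$ is compact. We put
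\[
a_\rho(v,w)=\int2\mu(\rho)\D v:\D w,\qquad a=a_{\br},
\]
\[
m(v,w)=\int\br\,v\cdot w,\qquad b(v,w)=-g\int\br\,v\cdot\nabla w_3 .
\]
Since $2\int|\D w|^2=\int|\nabla w|^2$ on $V$, the quantity $a_\rho(w,w)$ is comparable to $\|\nabla w\|_{L^2}^2$, uniformly in $\rho$. By de Rham's theorem, $\br$ is hydrostatic if and only if $\int\br w_3=0$ for all $w\in V$.

\begin{definition}\label{def}
Let $0\le\rho_0\le M$ and $u_0\in L^2$. A \emph{weak solution} of \eqref{NS} is a pair $\rho\in C([0,\infty);L^1)$, $u\in L^2_{\rm loc}([0,\infty);V)$ such that each $\rho(t)$ is equimeasurable with $\rho_0$ and, for a.e.\ $t>0$, all $\psi\in C^1(\R^3)$ and all $w\in V$,
\begin{gather}
\int\rho(t)\psi=\int\rho_0\psi+\int_0^t\!\!\int\rho u\cdot\nabla\psi,\label{mass}\\
\int(\rho u)(t)\cdot w=\int\rho_0u_0\cdot w+\int_0^t\Big(\int\rho u\otimes u:\nabla w-a_\rho(u,w)-g\int\rho w_3\Big),\label{mom}\\
\frac12\int(\rho|u|^2)(t)+g\int\rho(t)x_3+\int_0^ta_\rho(u,u)\le\frac12\int\rho_0|u_0|^2+g\int\rho_0x_3.\label{en}
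\end{gather}
\end{definition}

Such solutions exist for all data in smooth domains, by Lions \cite[Theorem 2.1]{Lions}. In Section~\ref{sec:ex} we extend their existence to every bounded domain. Their uniqueness is not known, and our results apply to each of them.

Our first result gives the growing modes for rough profiles. For smooth positive profiles and constant viscosity, the rate $\Lambda$ below is the one found in \cite{JJ} by the variational method of Guo and Tice \cite{GT}.

\begin{thm}[Linear instability]\label{thm1}
Let $\Omega$ be a bounded domain and let $\br$ be hydrostatic. Then $b$ is symmetric on $V$, and $b(w,w)>0$ for some $w\in V$ if and only if \eqref{RT} holds. In that case
\[
\Lambda:=\sup\{\lambda>0\mid b(w,w)>\lambda a(w,w)+\lambda^2m(w,w)\text{ for some }w\in V\}
\]
is positive and finite, and
\[
N:=\{\phi\in V\mid \Lambda^2m(\phi,w)+\Lambda a(\phi,w)=b(\phi,w)\text{ for all }w\in V\}
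\]
has finite positive dimension. Each nonzero $\phi\in N$ satisfies $\br\phi_3\not\equiv0$ and $\br\phi_H\not\equiv0$, and $e^{\Lambda t}(-\Lambda^{-1}\dv(\br\phi),\phi)$ solves \eqref{lin} in distributions.
\end{thm}

Under \eqref{RT} we give $V$ the inner product and equivalent norm
\[
A(v,w)=a(v,w)+2\Lambda m(v,w),\qquad\|w\|=A(w,w)^{1/2}.
\]
Write $\varrho_0=\rho_0-\br$. The size of the initial perturbation and of its most unstable component are
\[
\delta=\|\varrho_0\|_{L^2}+\|\sqrt{\rho_0}\,u_0\|_{L^2},\qquad
\alpha=\max_{\phi\in N,\ \|\phi\|=1}\int\Big(\rho_0u_0\cdot\phi-\frac g\Lambda\varrho_0\phi_3\Big).
\]

\begin{thm}[Nonlinear instability]\label{thm2}
Let $\Omega$ be a bounded domain and let $\br$ be a hydrostatic density satisfying \eqref{RT}. There are a constant $\varepsilon>0$ and a function $\Theta$ with $\Theta(s)\to0$ as $s\to\infty$, depending only on $\Omega,\br,\mu,g,M$, with the following property. For every $\sigma>0$ there is $\delta_0>0$ such that, if $0<\delta<\delta_0$ and $\alpha\ge\sigma\delta$, then every weak solution has an escape time $T>0$ satisfying:
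\begin{enumerate}
\item[(1)] $\|\varrho(t)\|_{L^1}\ge\varepsilon$ and $\int\varrho(t)x_3\le-\varepsilon$ for all $t\ge T$;
\item[(2)] $\|\rho u_3(t)\|_{L^1}\ge\varepsilon$ and $\|\rho u_H(t)\|_{L^1}\ge\varepsilon$ for a.e.\ $t\in(T,T+1)$;
\item[(3)] $\|\varrho(t)\|_{L^1}+\|\sqrt\rho\,u(t)\|_{L^2}\le\Theta(T-t)$ for a.e.\ $t\in(0,T)$;
\item[(4)] $T=(\Lambda^{-1}+o(1))\ln(1/\delta)$ as $\delta\to0$, uniformly for fixed $\sigma$.
\end{enumerate}
Suppose in addition that $\mu$ is constant and that, for some $C,\varkappa>0$,
\begin{equation}\label{strip}
|\{x\in\Omega\mid\dist(x,\partial\Omega)<r\}|\le Cr^\varkappa\quad\text{for all }r>0,
\end{equation}
as is the case in every Lipschitz domain. Then one can take $T=\Lambda^{-1}\ln(m_0/\alpha)$, where $m_0>0$ depends only on $\Omega,\br,\mu,g,M$.
\end{thm}

\begin{rem}\label{rem:data}
Take $\rho_0=\br$ and $u_0=sw$, with $w\in L^2$ fixed and $s\to0$. The theorem applies whenever $m(w,\phi)\ne0$ for some $\phi\in N$, that is, for all $w$ outside a proper closed subspace. Since $m(\phi,\phi)>0$ for $\phi\neq0$, we may choose $w\in C^\infty_{c,\sigma}$. Thus perturbations that are small in every $C^k$ norm produce a permanent change in $L^1$. A two-valued $\br$ corresponds to two immiscible fluids without surface tension, and their viscosities may differ.
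\end{rem}

We describe the idea of the proof. The bootstrap method of Guo and Strauss \cite{GS}, used in \cite{JJ,J}, controls a high norm by a low one in order to make the nonlinear terms superlinear. No such control is available here, and the linear density perturbation is in general only an element of $H^{-1}$.

We therefore measure $\varrho$ in the dual of $V$. In this norm the nonlinear term $\dv(\varrho u)$ is bounded by $C\|\varrho\|_{L^3}\|u\|$. Conservation of $\|\rho\|_{L^2}$ shows that the factor $\|\varrho\|_{L^3}$ is small, though with no rate. An error that is merely a small multiple of the solution can be handled by an invariant cone, as in the theory of invariant manifolds \cite{He}. Our main task is to construct such a cone from the energy inequality and finitely many moments of \eqref{mom}, since the latter cannot be tested with $u$.

Theorem~\ref{thm2} is the difficult half of the following criterion.

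\begin{thm}[Stability criterion]\label{thm3}
Let $\Omega$ be a bounded domain and let $\br=\br(x_3)$ be measurable with values in $[0,M]$.
\begin{enumerate}
\item[(1)] If $\br$ is nonincreasing, then every weak solution satisfies, for a.e.\ $t$,
\[
\|\varrho(t)\|_{L^1}^2+\|\sqrt\rho\,u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2\le C\big(\|\varrho_0\|_{L^1}+\|\sqrt{\rho_0}\,u_0\|_{L^2}^2\big),
\]
where $C$ depends only on $\Omega,\mu,g,M$.
\item[(2)] The state $(\br,0)$ is Lyapunov stable with respect to $\|\varrho\|_{L^1}+\|\sqrt\rho\,u\|_{L^2}$ if and only if $\br$ agrees a.e.\ with a nonincreasing function.
\end{enumerate}
\end{thm}

Part (1) is the classical argument with the available potential energy \cite{Lo}. Its plane version is essentially contained in \cite{JW}, and we include it to complete the criterion.

Finally we turn to the behavior of arbitrary solutions for large time. Let $\Omega_h=\{x_H\mid(x_H,h)\in\Omega\}$. Call a height $h$ \emph{regular} if, near each boundary point at that height and after a rotation about the vertical axis, $\Omega$ has the form $\{x_1>\Gamma(x_2,x_3)\}$ with $\Gamma$ continuous. Almost every height is regular in a convex domain and in a vertical cylinder over a Lipschitz base. The same holds in a $C^2$ domain, by Sard's theorem applied to $x_3|_{\partial\Omega}$.

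\begin{thm}[Convergence to equilibrium]\label{thm4}
Let $\Omega$ be a bounded domain in which almost every height is regular. Assume that $\Omega$ is simply connected, or that almost all sections $\Omega_h$ are connected. Then every weak solution satisfies $u\in L^2(0,\infty;V)$, and there is a hydrostatic density $\rho_\infty$ such that
\[
\rho(t)\rightharpoonup\rho_\infty\quad\text{weakly-$*$ in }L^\infty\quad\text{as }t\to\infty .
\]
\end{thm}

The difficulty is that $u$ is only square integrable in time, while the vertical mass flux is linear in $u$. We use the momentum equation to show that, up to a time derivative, this flux is in fact quadratic in $u$.

\begin{rem}
In these domains, the solutions of Theorem~\ref{thm2} converge to an equilibrium whose potential energy is lower than that of $\br$ by at least $g\varepsilon$. Small perturbations of a nonincreasing profile converge to a nearby equilibrium. Apart from notation, all the proofs are the same in two dimensions.
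\end{rem}

\begin{rem}
Some questions remain open. If the sections of $\Omega$ are disconnected, there may be hydrostatic densities that satisfy $\partial_3\br\le0$ but are not functions of $x_3$. They have no growing mode, but we do not decide their nonlinear stability. In Theorem~\ref{thm4} we do not identify $\rho_\infty$, and we do not know whether the convergence is always strong or whether the topological assumption is necessary.
\end{rem}

The paper is arranged as follows. Theorem~\ref{thm1} is proved in Section~\ref{sec:lin}. Section~\ref{sec:est} contains the nonlinear estimates, from which Theorem~\ref{thm2} is derived in Section~\ref{sec:inst}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Sections~\ref{sec:stab} and~\ref{sec:conv}, and Section~\ref{sec:ex} deals with existence.

\section{Proof of the linear instability}\label{sec:lin}

We begin with the properties of $b$. Note that
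\begin{equation}\label{bb}
|b(v,w)|\le gM\|v\|_{L^2}\|\nabla w\|_{L^2}.
\end{equation}

\begin{pro}\label{pro:b}
Let $\br$ be hydrostatic. Then $b$ is symmetric on $V$, and
\begin{equation}\label{b2}
b(w,w)=-2g\int\br w_3\partial_3w_3=-2g\int\br w_H\cdot\nabla_Hw_3 .
\end{equation}
Moreover, $b(w,w)>0$ for some $w\in V$ if and only if \eqref{RT} holds.
\end{pro}

\begin{proof}
By density it suffices to consider $v,w\in C_{c,\sigma}^\infty$. The field $v\cdot\nabla w-w\cdot\nabla v$ also belongs to $C_{c,\sigma}^\infty$. It is therefore orthogonal to $\br e_3$, which proves the symmetry. Since $\nabla_H\br=0$,
\[
b(w,w)=-g\int\br\dv(w_3w)=-g\int\br\,\partial_3(w_3^2)=g\langle\partial_3\br,w_3^2\rangle .
\]
This gives the first equality in \eqref{b2}, and the second follows from the definition of $b$. It also shows that $b(w,w)\le0$ if $\partial_3\br\le0$.

Assume \eqref{RT}. There are a box $Q\times I\Subset\Omega$, on which $\br=\br(x_3)$, and a function $0\le\psi\in C_c^\infty(I)$ with $\langle\br',\psi\rangle>0$. Take $\chi\in C_c^\infty(I)$ equal to $1$ on the support of $\psi$, and put $f=\chi\sqrt{\psi+s}$. For small $s>0$ we have $\langle\br',f^2\rangle>0$. For a nonzero $\theta\in C_c^\infty(Q)$, the field $w=(-\theta f',0,f\partial_1\theta)$ belongs to $C^\infty_{c,\sigma}$, and $b(w,w)=g\|\partial_1\theta\|_{L^2(Q)}^2\langle\br',f^2\rangle>0$.
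\end{proof}

Under \eqref{RT}, Proposition~\ref{pro:b} and \eqref{bb} give $0<\Lambda<\infty$. Set
\[
q=\Lambda^2m+\Lambda a-b,
\]
and let $\Pi$ be the $A$-orthogonal projection onto $N=\ker q$.

\begin{pro}\label{pro:gap}
We have $0<\dim N<\infty$, and there is $c>0$ such that
\begin{equation}\label{gap}
c\|w-\Pi w\|^2\le q(w,w)\le c^{-1}\|w-\Pi w\|^2\quad\text{for all }w\in V.
\end{equation}
\end{pro}

\begin{proof}
Letting $\lambda\downarrow\Lambda$ in the definition of $\Lambda$ shows that $q\ge0$. We have $q=\Lambda A-(\Lambda^2m+b)$. By \eqref{bb} and the compactness of $V\subset L^2$, the form $\Lambda^2m+b$ is represented by a compact self-adjoint operator on $V$. The spectral theorem yields $\dim N<\infty$ and \eqref{gap}. If $N=\{0\}$, then $q$ is coercive. Hence $\lambda^2m+\lambda a-b\ge0$ for all $\lambda$ above some number smaller than $\Lambda$, contrary to the definition of $\Lambda$.
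\end{proof}

For $0\ne\phi\in N$ we have $b(\phi,\phi)\ge\Lambda a(\phi,\phi)>0$, so \eqref{b2} gives $\br\phi_3\not\equiv0$ and $\br\phi_H\not\equiv0$. The equation defining $N$ is the weak form of \eqref{lin} for the mode in Theorem~\ref{thm1}. This proves that theorem.

\section{Nonlinear energy estimates}\label{sec:est}

In this section and the next, $\br$ satisfies \eqref{RT} and $(\rho,u)$ is a weak solution. The constants $c,C>0$ depend only on $\Omega,\br,\mu,g,M$. In particular, they do not depend on the parameter $\eta$ introduced below.

By \eqref{mass} and \eqref{mom}, the functionals $\psi\mapsto\int\rho\psi$ and $w\mapsto\int\rho u\cdot w$ have locally absolutely continuous representatives with values in $H^{-1}$ and $V'$. We always use these representatives. The product rule then allows time-dependent test functions in $H^1_{\rm loc}([0,\infty);H_0^1)$ and $H^1_{\rm loc}([0,\infty);V)$, respectively.

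\subsection{Estimates for the density and the leading mode}

Let $\eta\in(0,1)$, to be fixed later. By compactness there is a finite-dimensional space $V_\eta$, with $N\subset V_\eta\subset V$, whose $A$-orthogonal projection $P$ satisfies
\begin{equation}\label{P}
\|w-Pw\|_{L^2}\le\eta\|w\|\quad\text{for all }w\in V.
\end{equation}
Define
\[
y(t)=\delta+\int_0^t\|u\|\dd s,\qquad
e(t)=\sup_{\phi\in V_\eta,\ w\in V,\ \|\phi\|=\|w\|=1}|(a_{\rho(t)}-a)(\phi,w)| .
\]

\begin{pro}\label{pro:mod}
There is a continuous nondecreasing function $\vartheta$, depending on $\eta$ but not on the solution, such that $\vartheta(0)=0$, $\vartheta(s)\ge s$, and
\[
\|\varrho(t)\|_{L^3}+e(t)\le\vartheta(y(t))\quad\text{for all }t\ge0.
\]
\end{pro}

\begin{proof}
Since $\|\rho(t)\|_{L^2}=\|\rho_0\|_{L^2}$, we have
\[
\|\varrho(t)\|_{L^2}^2=\|\varrho_0\|_{L^2}^2-2\int\br\,(\rho(t)-\rho_0).
\]
For any $\psi\in C_c^\infty(\Omega)$, \eqref{mass} therefore gives
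\[
\|\varrho(t)\|_{L^2}^2\le y(t)^2+2M\|\br-\psi\|_{L^1}+C\|\nabla\psi\|_{L^2}\,y(t).
\]
Thus $\|\varrho(t)\|_{L^2}\to0$ as $y(t)\to0$, uniformly over solutions and times. Because $|\varrho|\le M$, the same holds in $L^3$. Also $\mu(\rho)-\mu(\br)$ is bounded and tends to zero in measure. The functions $|\D\phi|^2$, with $\phi$ in the unit sphere of $V_\eta$, are equi-integrable, so $e(t)\to0$ uniformly as well. Since $\|\varrho\|_{L^3}+e$ is bounded, it has a majorant of the required form.
\end{proof}

Define the \emph{leading mode} $z(t)\in N$ by
\begin{equation}\label{z}
A(z,\phi)=\int\rho u\cdot\phi-\frac g\Lambda\int\varrho\phi_3\quad\text{for all }\phi\in N.
\end{equation}
Then $\|z(0)\|=\alpha\le C\delta$.

\begin{pro}\label{pro:z}
For a.e.\ $t$,
\begin{equation}\label{zeq}
\|z'-\Lambda z\|\le C\big(\|u\|^2+\vartheta(y)\|u\|\big).
\end{equation}
If $\mu$ is constant and \eqref{strip} holds, then $\vartheta(y)$ may be replaced here by $y^\theta$, where $\theta=\varkappa/(3+\varkappa)$.
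\end{pro}

\begin{proof}
Let $\phi\in N$ with $\|\phi\|=1$. By \eqref{mass}, \eqref{mom} and $\int\br\phi_3=0$,
\[
A(z',\phi)=\int\rho u\otimes u:\nabla\phi-a_\rho(u,\phi)-g\int\varrho\phi_3+\frac1\Lambda b(u,\phi)-\frac g\Lambda\int\varrho u\cdot\nabla\phi_3 .
\]
Insert $b(u,\phi)=\Lambda^2m(u,\phi)+\Lambda a(u,\phi)$ and put $G=\Lambda\phi+g\Lambda^{-1}\nabla\phi_3\in L^2$. We obtain
\[
A(z'-\Lambda z,\phi)=\int\rho u\otimes u:\nabla\phi-\int\varrho u\cdot G-(a_\rho-a)(u,\phi).
\]
H\"older's inequality and Proposition~\ref{pro:mod} give \eqref{zeq}.

Now let $\mu$ be constant, so that the last term vanishes, and assume \eqref{strip}. We must prove $|\int\varrho u\cdot G|\le Cy^\theta\|u\|$, and we may assume $y\le1$. By the symmetry of $b$,
\[
\Lambda a(\phi,w)=-\int\br\,(g\nabla\phi_3+\Lambda^2\phi)\cdot w\quad\text{for all }w\in V.
\]
So $\phi$ solves the Stokes system with a force in $L^2$. The interior $H^2$ estimate for this system \cite[Section IV.4]{Ga}, scaled to balls of radius comparable to $r\in(0,1]$ and summed over a cover with bounded overlap, gives
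\[
\|\nabla^2\phi\|_{L^2(\{\dist(x,\partial\Omega)>r/2\})}\le C/r .
\]
Let $0\le\chi\le1$ be a cutoff with $|\nabla\chi|\le2/r$ that vanishes where $\dist(x,\partial\Omega)\le r/2$ and equals $1$ where $\dist(x,\partial\Omega)\ge r$. Then $\|\chi G\|_{H^1}\le C/r$. For fixed $t$, the function $\psi=\chi\,u(t)\cdot G$ has compact support in $\Omega$ and satisfies $\|\psi\|_{W^{1,3/2}}\le C\|u(t)\|/r$. By approximation it is admissible in \eqref{mass}, and hence
\[
\Big|\int\varrho(t)\psi\Big|\le\delta\|\psi\|_{L^2}+M\|\nabla\psi\|_{L^{3/2}}\int_0^t\|u\|_{L^3}\dd s\le\frac{Cy}r\|u(t)\|.
\]
On the other hand, \eqref{strip} gives
\[
\Big|\int\varrho(1-\chi)u\cdot G\Big|\le Cr^{\varkappa/3}\|u\|_{L^6}\|G\|_{L^2}.
\]
The choice $r=y^{3/(3+\varkappa)}$ completes the proof.
\end{proof}

\subsection{Estimates for the remainder}

We next measure how far the solution is from a pure growing mode. Define
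\[
U(t)=P\int_0^tu\dd s,\qquad U^\perp=U-\Pi U,\qquad v=u-\Lambda U,
\]
and let $F(t)\in V'$ be given by
\[
\langle F,w\rangle=-g\int\varrho w_3-b(U,w).
\]
We also put
\[
K(t)=\frac12\int\rho_0|u_0|^2-\int_0^t\Big(a_\rho(u,u)+g\int\rho u_3\Big)\dd s .
\]
By \eqref{en} and \eqref{mass} with $\psi=x_3$, we have $2K\ge\int\rho|u|^2$ a.e. Unlike the kinetic energy, $K$ is absolutely continuous. It follows that
\begin{equation}\label{d}
d:=2K-2\Lambda\int\rho u\cdot U+\Lambda^2\int\rho|U|^2\ \ge\ \int\rho|v|^2\quad\text{for a.e. }t.
\end{equation}
Finally, set
\[
S=d+\|U^\perp\|^2+\|F\|_{V'}^2,\qquad\omega=\eta+\vartheta(y).
\]
Both functions are continuous and nonnegative, $\omega$ is nondecreasing, and $\|U\|\le y\le\omega$.

\begin{pro}\label{pro:S}
There are $\omega_0\in(0,1)$ and $\gamma\in(0,\Lambda/2)$, independent of $\eta$, with the following property. Put $\lambda=\Lambda-\gamma$. If $\omega(t)\le\omega_0$, then
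\begin{equation}\label{Uz}
\|U(t)-z(t)\|\le C\big(S(t)^{1/2}+\omega(t)\|z(t)\|\big)
\end{equation}
and
\begin{equation}\label{Sest}
\begin{split}
S(t)+\int_0^te^{2\lambda(t-s)}\|v\|^2\dd s\le{}&C\delta^2e^{2\lambda t}\\
&+C\omega(t)\Big(\|z(t)\|^2+\int_0^te^{2\lambda(t-s)}\|z\|^2\dd s\Big).
\end{split}
\end{equation}
\end{pro}

\begin{proof}
We work on an interval where $\omega\le1$, and write $\cO$ for any term bounded in absolute value by $C\omega(\|u\|^2+\|U\|^2)$.

\emph{Step 1: basic identities.} Put $r=u-Pu$, so that
\[
U'=u-r=\Lambda U+Pv .
\]
By \eqref{P} and \eqref{bb}, each of $m(r,w)$, $b(r,w)$ and $\int\rho r\cdot w$ is bounded by $C\eta\|u\|\|w\|$. For $w\in V_\eta$ the same bound holds for $a(r,w)=-2\Lambda m(r,w)$, and hence for $q(r,w)$.

From \eqref{mass},
\[
\langle F',w\rangle=-g\int\varrho u\cdot\nabla w_3+b(r,w).
\]
Thus $\|F'\|_{V'}\le C\omega\|u\|$, and
\begin{equation}\label{F}
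(\|F\|_{V'}^2)'\le\Lambda\|F\|_{V'}^2+\cO .
\end{equation}
Since $\br$ is hydrostatic, $-g\int\rho w_3=b(U,w)+\langle F,w\rangle$ for all $w\in V$. Therefore
\begin{equation}\label{K}
K'=-a_\rho(u,u)+b(U,u)+\langle F,u\rangle,
\end{equation}
and, for fixed $w\in V_\eta$,
\begin{equation}\label{mom2}
\ddt\int\rho u\cdot w=-a(u,w)+b(U,w)+\langle F,w\rangle+O\big((\omega\|u\|+\|u\|^2)\|w\|\big).
\end{equation}

\emph{Step 2: the energy of $v$.} Let
\[
W=2K-2\Lambda\int\rho u\cdot U+\Lambda^2m(U,U)+q(U,U)=d+q(U,U)-\Lambda^2\int\varrho|U|^2 .
\]
Since $U\in V_\eta$, we have $a_\rho(u,u)=a_\rho(v,v)+a(u,u)-a(v,v)+\cO$. From \eqref{mom2} and $\|U\|\le\omega$,
\begin{align*}
\ddt\int\rho u\cdot U&=m(u,u)-a(u,U)+b(U,U)+\langle F,U\rangle+\cO,\\
\ddt\big(\Lambda^2m(U,U)+q(U,U)\big)&=4\Lambda^2m(u,U)+2\Lambda a(u,U)-2b(u,U)+\cO .
\end{align*}
We combine these with \eqref{K} and use the identity
\[
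-2a(u,u)+4\Lambda a(u,U)=-2a(v,v)+2\Lambda^2a(U,U),
\]
together with the same identity for $m$. The result is
\[
W'=-2a_\rho(v,v)-2\Lambda m(v,v)+2\Lambda q(U,U)+2\langle F,v\rangle+\cO .
\]
Hence
\begin{equation}\label{W}
W'\le2\Lambda W-2\Lambda d-c\|v\|^2+2\|F\|_{V'}\|v\|+\cO .
\end{equation}

\emph{Step 3: damping of $U^\perp$.} For $w\in V_\eta$ define
\[
\langle\ell,w\rangle=\int\rho u\cdot w-\Lambda m(U,w)=m(v,w)+\int\varrho u\cdot w=\int\rho v\cdot w+\Lambda\int\varrho U\cdot w .
\]
The last expression and \eqref{d} give
\begin{equation}\label{ell}
|\langle\ell,w\rangle|\le C(\sqrt d+\omega\|U\|)\|w\|.
\end{equation}
Next, observe that
\[
-a(u,w)-\Lambda m(u,w)+b(U,w)=\Lambda m(v,w)-A(v,w)-q(U,w).
\]
So \eqref{mom2} yields
\[
\langle\ell',w\rangle=\Lambda\langle\ell,w\rangle-A(v,w)-q(U,w)+\langle F,w\rangle+O\big((\omega\|u\|+\|u\|^2)\|w\|\big).
\]
Let $X=\langle\ell,U^\perp\rangle+\frac12\|U^\perp\|^2$. Since $(U^\perp)'=\Lambda U^\perp+(P-\Pi)v$, the two terms $A(v,U^\perp)$ in $X'$ cancel, and
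\[
X'=2\Lambda X-q(U,U)+\langle F,U^\perp\rangle+\langle\ell,(P-\Pi)v\rangle+\cO .
\]
By \eqref{gap} and \eqref{ell},
\begin{equation}\label{X}
X'\le2\Lambda X-c\|U^\perp\|^2+\|F\|_{V'}\|U^\perp\|+C\sqrt d\,\|v\|+\cO .
\end{equation}

\emph{Step 4: conclusion.} Put $Z=W+\kappa X+B\|F\|_{V'}^2$. Choose first $\kappa>0$ small and then $B$ large, both independently of $\eta$. Young's inequality applied to \eqref{F}, \eqref{W} and \eqref{X} gives
\begin{equation}\label{Z1}
Z'+c(S+\|v\|^2)\le2\Lambda Z+\cO,
\end{equation}
while \eqref{gap} and \eqref{ell} give
\begin{equation}\label{Z2}
cS-C\omega\|U\|^2\le Z\le CS+C\omega\|U\|^2 .
\end{equation}
For $\phi\in N$, the relation $q(U,\phi)=0$ turns \eqref{z} into
\[
A(z,\phi)=A(U,\phi)+\langle\ell,\phi\rangle+\Lambda^{-1}\langle F,\phi\rangle .
\]
Hence $\|U-z\|\le C(\sqrt S+\omega\|U\|)$, which implies \eqref{Uz} when $\omega_0$ is small.

In particular $\|U\|^2\le C(S+\|z\|^2)$, so that $|\cO|\le C\omega(S+\|v\|^2+\|z\|^2)$. After decreasing $\omega_0$, we may replace $\cO$ in \eqref{Z1} and $\omega\|U\|^2$ in \eqref{Z2} by $C\omega\|z\|^2$. For small $\gamma>0$, the term $2\gamma Z$ is then absorbed by $cS+C\omega\|z\|^2$. We arrive at
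\[
Z'+c\|v\|^2\le2\lambda Z+C\omega\|z\|^2 .
\]
Since $U(0)=0$, we have $Z(0)=2K(0)+B\|F(0)\|_{V'}^2\le C\delta^2$. Gronwall's inequality and the lower bound for $Z$ now give \eqref{Sest}.
\end{proof}

\section{Proof of the nonlinear instability}\label{sec:inst}

We choose the parameters in the following order: first $\eta\le\omega_0/2$, which determines $\vartheta$; then $\varepsilon_0\in(0,1)$; and finally $\delta_0$. Only $\delta_0$ depends on $\sigma$. Put $\beta=\Lambda-\gamma/2$, so that $\lambda<\beta<\Lambda$.

Let $\tau$ be the supremum of the times $t_*$ such that, for all $0\le s\le t\le t_*$,
\begin{equation}\label{boot}
\vartheta(y(t))\le\eta,\qquad\|z(t)\|\le\varepsilon_0,\qquad\|z(s)\|\le2e^{-\beta(t-s)}\|z(t)\| .
\end{equation}
We have $\sigma\delta\le\|z(0)\|\le C\delta$. Thus $\tau>0$ for small $\delta$, by continuity. The last two conditions show that $\tau<\infty$.

\emph{Step 1: bounds on $[0,\tau]$.} Let $\zeta(t)=\|z(t)\|+\delta e^{\lambda t}$. From \eqref{boot},
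\begin{equation}\label{zeta}
\zeta(s)\le2e^{-\lambda(t-s)}\zeta(t)\quad(s\le t),\qquad\delta e^{\lambda t}\le\frac2\sigma e^{-\gamma t/2}\|z(t)\| .
\end{equation}
Moreover $\delta e^{\beta t}\le2\varepsilon_0/\sigma$, so that
\[
\delta e^{\lambda t}\le\delta_1:=\delta^{1-\lambda/\beta}(2\varepsilon_0/\sigma)^{\lambda/\beta}.
\]
Since $\delta_1\to0$ as $\delta\to0$, we may assume $\delta_1\le\sqrt\eta\,\varepsilon_0$. Then $\zeta\le2\varepsilon_0$.

Because $\omega\le2\eta\le\omega_0$ and $\beta>\lambda$, \eqref{Sest} and \eqref{boot} give
\begin{equation}\label{S2}
S(t)+\int_0^te^{2\lambda(t-s)}\|v\|^2\dd s\le C\big(\delta^2e^{2\lambda t}+\eta\|z(t)\|^2\big).
\end{equation}
By \eqref{Uz} it follows that $\|U\|\le C\zeta$. Using $u=v+\Lambda U$, \eqref{zeta} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{y}
y(t)\le C\zeta(t),\qquad\int_0^t\|u\|^2\dd s\le C\zeta(t)^2 .
\end{equation}
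Hence $\vartheta(y(\tau))\le\vartheta(C\varepsilon_0)\le\eta/2$ if $\varepsilon_0$ is small.

\emph{Step 2: invariance of the cone.} Let $0\le s\le t\le\tau$ with $t-s\le1$. By \eqref{zeq} and \eqref{y},
\begin{equation}\label{step}
\|z(t)-e^{\Lambda(t-s)}z(s)\|\le\nu(t)\|z(t)\|,\qquad\nu(t):=C\vartheta(C\zeta(t))\frac{\zeta(t)}{\|z(t)\|}.
\end{equation}
If $\|z(t)\|\ge\delta e^{\lambda t}$, then $\nu(t)\le C\vartheta(C\varepsilon_0)$. Otherwise $\zeta(t)\le2\delta_1$, and \eqref{zeta} gives $\nu(t)\le C(1+2/\sigma)\vartheta(C\delta_1)$. Decreasing $\varepsilon_0$ and then $\delta_0$, we thus ensure that
\begin{equation}\label{nu}
1+\nu(t)\le\min\{3/2,e^{\gamma/2}\}\quad\text{on }[0,\tau].
\end{equation}
Any interval $[s,t]\subset[0,\tau]$ can be divided into at most $t-s+1$ intervals of length at most one. So \eqref{step} and \eqref{nu} imply
\[
\|z(s)\|\le\tfrac32e^{-\beta(t-s)}\|z(t)\| .
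\]
The first and third conditions in \eqref{boot} are therefore strict up to time $\tau$. By maximality,
\[
\|z(\tau)\|=\varepsilon_0 .
\]

\emph{Step 3: the escape time.} Taking logarithms in \eqref{step} and summing gives
\begin{equation}\label{time}
\Big|\Lambda\tau-\ln\frac{\varepsilon_0}\alpha\Big|\le2\sum_{0\le k\le\tau}\nu(\tau-k),
\end{equation}
where $k$ runs over integers. As $\nu\le1/2$, this shows that $\tau\to\infty$ when $\delta\to0$. By \eqref{zeta},
\begin{equation}\label{nuk}
\nu(\tau-k)\le C\vartheta(C\varepsilon_0e^{-\lambda k})\Big(1+\frac2\sigma e^{-\gamma(\tau-k)/2}\Big).
\end{equation}
Since $\vartheta(C\varepsilon_0e^{-\lambda k})\to0$ as $k\to\infty$, the right-hand side of \eqref{time} is $o(\tau)$. Hence assertion (4) holds for any $T\in[\tau-3,\tau-1]$. In the general case we take $T=\tau-1$.

If $\mu$ is constant and \eqref{strip} holds, Proposition~\ref{pro:z} allows us to replace $\vartheta(s)$ by $s^\theta$ in \eqref{step} and \eqref{nuk}. By dominated convergence, the right-hand side of \eqref{time} is then at most $C\varepsilon_0^\theta+o(1)$ as $\delta\to0$. For small $\varepsilon_0$ and $\delta_0$ this is less than $\Lambda$. In this case we take
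\[
T=\Lambda^{-1}\ln(\varepsilon_0/\alpha)-2\in[\tau-3,\tau-1],
\]
so that $m_0=\varepsilon_0e^{-2\Lambda}$.

For $t\le T$ we have $\zeta(t)\le4\varepsilon_0e^{-\lambda(T-t)}$. By \eqref{d}, \eqref{S2}, \eqref{y} and Proposition~\ref{pro:mod},
\[
\|\sqrt\rho\,u(t)\|_{L^2}\le C\zeta(t),\qquad\|\varrho(t)\|_{L^3}\le\vartheta(C\zeta(t)).
\]
This proves (3).

\emph{Step 4: lower bounds.} On $[\tau-4,\tau]$, \eqref{step} gives $\|z\|\ge(2e^\Lambda)^{-4}\varepsilon_0$. Also, \eqref{d}, \eqref{Uz}, \eqref{S2} and $\delta_1\le\sqrt\eta\,\varepsilon_0$ give
\begin{equation}\label{close}
\|U-z\|\le C\sqrt\eta\,\varepsilon_0\quad\text{everywhere},\qquad\|\sqrt\rho\,v\|_{L^2}\le C\sqrt\eta\,\varepsilon_0\quad\text{a.e.}
\end{equation}
By Theorem~\ref{thm1}, $\phi\mapsto\|\br\phi_3\|_{L^1}$ and $\phi\mapsto\|\br\phi_H\|_{L^1}$ are norms on the finite-dimensional space $N$. Write
\[
\rho u=\Lambda\br z+\Lambda\varrho z+\Lambda\rho(U-z)+\rho v .
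\]
Since $\|\varrho\|_{L^3}\le\eta$, we obtain
\begin{equation}\label{low1}
\min\{\|\rho u_3\|_{L^1},\|\rho u_H\|_{L^1}\}\ge(c-C\sqrt\eta)\varepsilon_0\quad\text{a.e. on }(\tau-4,\tau).
\end{equation}
Next, \eqref{step} and \eqref{nu} give $\|z(\tau-4)\|\le e^{-\beta}\|z(\tau-3)\|$. Together with \eqref{close}, this yields
\begin{equation}\label{low2}
\int_{\tau-4}^{\tau-3}\|u\|\dd s\ge\|U(\tau-3)-U(\tau-4)\|\ge(c-C\sqrt\eta)\varepsilon_0 .
\end{equation}
The constants in \eqref{low1} and \eqref{low2} do not depend on $\eta$ or $\varepsilon_0$. We can therefore fix $\eta$ at the outset so that $C\sqrt\eta\le c/2$. Then \eqref{low1} gives (2).

By \eqref{low2}, $\int_0^Ta_\rho(u,u)\ge c\varepsilon_0^2$. The energy inequality \eqref{en} and the continuity of $\rho$ imply
\[
g\int\varrho(t)x_3\le C\delta-c\varepsilon_0^2\le-\frac c2\varepsilon_0^2\quad\text{for all }t\ge T,
\]
provided $\delta_0$ is small. Since $x_3$ is bounded on $\Omega$, this also bounds $\|\varrho(t)\|_{L^1}$ from below. Thus (1) and (2) hold with $\varepsilon$ a small multiple of $\varepsilon_0^2$, and Theorem~\ref{thm2} is proved.

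\section{Proof of the stability}\label{sec:stab}

Let $\br(x_3)$ be nonincreasing. For $s\in(0,M)$, the set $\{\br>s\}$ agrees up to a null set with $\Omega\cap\{x_3<h_s\}$, for some $h_s$ in the closure of the range of $x_3$ on $\Omega$. Let $E_s(t)$ be the symmetric difference of $\{\rho(t)>s\}$ and $\{\br>s\}$. Put
\[
\mathcal H(t)=\int_0^M\!\!\int_{E_s(t)}|x_3-h_s|\dd x\dd s
=\int_0^M\!\!\int(x_3-h_s)\big(\mathbf 1_{\{\rho(t)>s\}}-\mathbf 1_{\{\br>s\}}\big)\dd x\dd s .
\]
The measure of $\{\rho(t)>s\}$ does not depend on $t$, so $\mathcal H(t)-\mathcal H(0)=\int(\rho(t)-\rho_0)x_3$. Hence \eqref{en} becomes
\begin{equation}\label{H}
\frac12\int\rho|u|^2+g\mathcal H(t)+\int_0^ta_\rho(u,u)\le\frac12\int\rho_0|u_0|^2+g\mathcal H(0).
\end{equation}
We have $\|\varrho(t)\|_{L^1}=\int_0^M|E_s(t)|\dd s$, and therefore $\mathcal H(0)\le C\|\varrho_0\|_{L^1}$. Splitting $E_s(t)$ according to whether $|x_3-h_s|<r$ gives
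\[
\|\varrho(t)\|_{L^1}\le Cr+\mathcal H(t)/r\quad\text{for all }r>0.
\]
Thus $\|\varrho(t)\|_{L^1}^2\le C\mathcal H(t)$, and part (1) of Theorem~\ref{thm3} follows from \eqref{H}.

For part (2), the range of $x_3$ on $\Omega$ is an open interval, because $\Omega$ is open and connected. If $\partial_3\br\le0$ in $\mathcal D'(\Omega)$, then $\br'\le0$ near every point of this interval, so $\br$ agrees a.e.\ with a nonincreasing function. Any other profile therefore satisfies \eqref{RT}. It is unstable by Theorem~\ref{thm2}, Remark~\ref{rem:data} and the existence result of Section~\ref{sec:ex}.

\section{Proof of the convergence to equilibrium}\label{sec:conv}

The proof of Theorem~\ref{thm4} rests on a geometric fact. Near a regular height, the vertical component of a solenoidal field can be multiplied by a function of $x_3$, and the result can be completed to a solenoidal field without loss of regularity.

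\begin{pro}\label{pro:T}
Let $h$ be a regular height and let $G$ be a component of $\Omega_h$. Assume that $\Omega$ is simply connected or that $G=\Omega_h$. Then there are an open interval $I\ni h$, an open set $\Sigma\subset\Omega\cap\{x_3\in I\}$ containing $G\times\{h\}$, and a function $\chi=\chi(x_H)\in C_c^\infty(\R^2)$ such that:
\begin{enumerate}
\item[(1)] the sections of $\Sigma$ at heights in $I$ are nonempty and connected;
\item[(2)] on $\Omega\cap\{x_3\in I\}$ we have $\chi=\mathbf 1_\Sigma$ and $\nabla\chi=0$;
\item[(3)] for every $\theta\in C_c^\infty(I)$ there is a bounded linear map $\cT:V\to V$ with
\[
(\cT w)_3=\chi(x_H)\theta(x_3)w_3 .
\]
\end{enumerate}
\end{pro}

\begin{proof}
Since $h$ is regular, the section of $\overline\Omega$ at height $h$ is the closure of $\Omega_h$, and each of its points has a neighborhood that meets $\Omega_h$ in a connected set. So $\Omega_h$ has finitely many components, and their closures are disjoint.

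Cover $\partial G$ by finitely many small rectangles $R_j=(l_j,r_j)\times J_j$, $j\ge1$, each written in its own rotated coordinates. We choose them, together with a small interval $I\ni h$, so that their closures avoid the closures of the other components and
\[
\Omega\cap(\overline{R_j}\times I)=\{x_1>\Gamma_j(x_2,x_3)\}\cap(\overline{R_j}\times I),\qquad l_j<\Gamma_j<s_j<r_j
\]
for some constants $s_j$. Choose a smooth connected open set $R_0\Subset G$ that contains $\overline G\setminus\bigcup_{j\ge1}R_j$ and all the sets $[s_j,r_j]\times\overline{J_j}$. Take $\psi_j\in C_c^\infty(R_j)$, $j\ge0$, whose sum equals $1$ on an open neighborhood $O$ of $\overline G$. Let $\chi$ equal $1$ on $\bigcup_{j\ge0}R_j$ and vanish near the closures of the other components.

By compactness we can shrink $I$ so that $\overline{R_0}\times I\subset\Omega$, and so that $\Omega_{h'}$ lies in the union of $O$ and the interior of $\{\chi=0\}$ for every $h'\in I$. Put $\Sigma=\Omega\cap(O\times I)$. Then (2) holds. Each section of $\Sigma$ is the union of $R_0$ and the connected sets $R_j\cap\{x_1>\Gamma_j\}$, all of which meet $R_0$. This proves (1).

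To prove (3), let $w\in C_{c,\sigma}^\infty$. For every $\tilde\theta\in C_c^\infty(I)$, the field $\chi\tilde\theta e_3$ is a gradient in $\Omega$. Indeed, it is curl free by (2), which suffices if $\Omega$ is simply connected; and if $G=\Omega_h$, it equals $\tilde\theta(x_3)e_3$. Consequently $\int\chi\tilde\theta w_3=0$. Thus
\[
f:=\dv(\chi\theta w)=\chi\theta'w_3\in C_c^\infty(\Sigma)
\]
has zero integral over every horizontal section, and $\|f\|_{H^1}\le C\|w\|_{H^1}$.

We now solve a horizontal divergence equation with right-hand side $f$. For $j\ge1$, take a smooth function $\xi_j(x_1)$ that equals $1$ for $x_1\le s_j$ and vanishes near $r_j$. In the coordinates of $R_j$, define on $R_j\times I$
\[
w^j=\xi_j(x_1)\int_{l_j}^{x_1}(\psi_jf)(s,x_2,x_3)\dd s\;e_1,
\]
and extend it by zero. This field is smooth, horizontal and compactly supported in $\Omega$, and $\|w^j\|_{H^1}\le C\|f\|_{H^1}$. Moreover,
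\[
\psi_jf-\dv w^j=(1-\xi_j)\psi_jf-\xi_j'\int_{l_j}^{x_1}\psi_jf\dd s
\]
is supported in $R_0\times I$ and has $H^1$ norm at most $C\|f\|_{H^1}$. Hence $f_0=f-\sum_{j\ge1}\dv w^j$ belongs to $C_c^\infty(R_0\times I)$, has zero integral over every section, and satisfies $\|f_0\|_{H^1}\le C\|f\|_{H^1}$.

By Bogovskii's theorem \cite[Section III.3]{Ga}, the planar divergence has a bounded linear right inverse $\mathcal B$ from the mean-zero functions in $L^2(R_0)$ to $H_0^1(R_0)^2$. Put $w^0(\cdot,x_3)=(\mathcal Bf_0(\cdot,x_3),0)$. Since $\mathcal B$ commutes with $\partial_3$, we have $\|w^0\|_{H^1}\le C\|f_0\|_{H^1}$. The field
\[
\cT w=\chi\theta w-\sum_{j\ge0}w^j
\]
lies in $H^1$, is divergence free, and has compact support in $\Omega$. By mollification it belongs to $V$. It depends linearly on $w$, has the required third component, and satisfies $\|\cT w\|_{H^1}\le C\|w\|_{H^1}$. We extend $\cT$ to $V$ by density.
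\end{proof}

We now prove Theorem~\ref{thm4}. The potential energy is bounded, so \eqref{en} gives
\begin{equation}\label{glob}
u\in L^2(0,\infty;V),\qquad\sqrt\rho\,u\in L^\infty(0,\infty;L^2).
\end{equation}

\emph{Step 1: all limit points are hydrostatic.} Fix $w\in V$ and put $j(t)=\int\rho u\cdot w$. By \eqref{glob} and \eqref{mom}, $j\in L^2(0,\infty)$ and $j'\in L^1+L^2+L^\infty$. Hence $j$ is uniformly continuous and tends to zero. Applying \eqref{mom} on $(t,t+1)$, we find that $\int_t^{t+1}\!\int\rho w_3\to0$. By \eqref{mass}, the oscillation of $\int\rho w_3$ on $(t,t+1)$ also tends to zero. Thus $\int\rho(t)w_3\to0$, and every weak-$*$ limit point of $\rho(t)$ is hydrostatic.

\emph{Step 2: the vertical moments converge.} Let $I,\Sigma,\chi$ be as in Proposition~\ref{pro:T}. Take $\Phi\in C_c^\infty(I)$, and let $\cT$ correspond to $\theta=\Phi'$. We would like to test \eqref{mom} with $\cT u$. Since this is not allowed, we introduce the time averages
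\[
\tilde u(t)=\int_0^1u(t+s)\dd s,\qquad\hat u(t)=\int_0^1(1-s)u(t+s)\dd s .
\]
They satisfy
\[
\tilde u'(t)=u(t+1)-u(t),\qquad u+\hat u'=\tilde u .
\]
By \eqref{glob}, both belong to $H^1(0,\infty;V)$. In particular, they are bounded in $V$ and tend to zero there. Consider
\[
Y(t)=\int\rho\chi\Phi+\int\rho\chi\Phi'\hat u_3+\frac1g\int\rho u\cdot\cT\tilde u .
\]
By \eqref{mass}, \eqref{mom} and Proposition~\ref{pro:T}(2),
\begin{align*}
Y'={}&\int\rho\chi\Phi'(u_3+\hat u_3')-\int\rho(\cT\tilde u)_3+\int\rho u\cdot\nabla(\chi\Phi'\hat u_3)\\
&+\frac1g\Big(\int\rho u\cdot\cT\tilde u'+\int\rho u\otimes u:\nabla\cT\tilde u-a_\rho(u,\cT\tilde u)\Big).
\end{align*}
The first two terms cancel, by Proposition~\ref{pro:T}(3). Therefore
\[
|Y'|\le C\|u\|_V\big(\|\hat u\|_V+\|\tilde u\|_V+\|\tilde u'\|_V\big)+C\|u\|_V^2\|\tilde u\|_V\in L^1(0,\infty),
\]
and $Y$ has a limit at infinity. The last two terms in the definition of $Y$ tend to zero, by \eqref{glob}. It follows that $\int_\Sigma\rho(t)\Phi(x_3)$ converges as $t\to\infty$.

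\emph{Step 3: uniqueness of the limit.} Let $f$ be the difference of two weak-$*$ limit points. By Step 1, $\nabla_Hf=0$. The sections of $\Sigma$ are connected, so $f=f(x_3)$ a.e.\ on $\Sigma$. By Step 2,
\[
\int_If(s)\,|\Sigma_s|\,\Phi(s)\dd s=0\quad\text{for all }\Phi\in C_c^\infty(I),
\]
where $|\Sigma_s|>0$ is the area of the section at height $s$. Hence $f=0$ a.e.\ on $\Sigma$. Under the hypotheses of the theorem, the open sets $\Sigma$ cover almost all of $\Omega$, and countably many of them have the same union. So $f=0$. The bounded family $\rho(t)$ thus has exactly one weak-$*$ limit point as $t\to\infty$, which proves Theorem~\ref{thm4}.

\section{Existence of weak solutions}\label{sec:ex}

For completeness we show that Definition~\ref{def} has a solution in every bounded domain. We use two known results. First, a solution exists for all admissible data when the domain is smooth \cite[Theorem 2.1]{Lions}. Second, consider a bounded solution of the transport equation in $\R^3$ whose velocity is compactly supported in space, divergence free and in $L^2_{\rm loc}([0,\infty);H^1)$. Such a solution is renormalized \cite{DL}. If it has compact support in space, it is therefore continuous in $L^1$ and equimeasurable with its initial value.

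Exhaust $\Omega$ by smooth domains $\Omega^k\Subset\Omega$. Let $(\rho^k,u^k)$ be a solution in $\Omega^k$ with the restricted data, extended by $(\rho_0,0)$ to $\Omega$. Fix $t_*>0$. By \eqref{en} and \eqref{mass}, along a subsequence,
\[
u^k\rightharpoonup u\ \text{ in }L^2(0,t_*;V),\qquad\rho^k\to\rho\ \text{ in }C([0,t_*];H^{-1}).
\]
Hence $\rho^ku^k\rightharpoonup\rho u$, and $(\rho,u)$ satisfies \eqref{mass}. It follows that $\rho(t)$ is equimeasurable with $\rho_0$. In particular $\|\rho^k(t)\|_{L^2}=\|\rho(t)\|_{L^2}$, so $\rho^k(t)\to\rho(t)$ in $L^p$ for every $t$ and every $p<\infty$.

For $w\in C_{c,\sigma}^\infty$ and large $k$, the functions $t\mapsto\int\rho^ku^k\cdot w$ are bounded in $W^{1,1}(0,t_*)$ by \eqref{mom}. They therefore converge strongly in $L^2(0,t_*)$. The compact embedding $V\subset L^2$ is a norm limit of finite-rank operators with range in $C_{c,\sigma}^\infty$. Applying these operators to one factor $u^k$ gives
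\[
\int_0^{t_*}\!\!\int\rho^k|u^k|^2\to\int_0^{t_*}\!\!\int\rho|u|^2 .
\]
Thus $\sqrt{\rho^k}u^k\to\sqrt\rho\,u$ strongly in $L^2((0,t_*)\times\Omega)$. Also, $\mu(\rho^k)\to\mu(\rho)$ boundedly and in measure. We can now pass to the limit in \eqref{mom} and, by weak lower semicontinuity, in \eqref{en}. A diagonal argument in $t_*$ gives a global weak solution.

\end{document}
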